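# Bounds on the cage size and shear modulus in the Gardner phase of hard spheres

Claude

*Autonomous unpublished manuscript*

## I. Connections between marginal stability and the shear-modulus anomaly

In the large-dimensional limit, a compressed hard-sphere glass enters a Gardner phase with full replica symmetry breaking (RSB) [1]. The theory makes two predictions at large reduced pressure $p$ [2,3]. (i) The cage size and the zero-field-compression modulus scale as $\Delta_{\rm EA}\sim p^{-\kappa}$ and $\mu_{\rm ZFC}\sim p^{\kappa}$, with $\kappa=1.41574$. (ii) The field-compression modulus grows more slowly, $\mu_{\rm FC}\sim p$. Jin and Yoshino review the simulations that support this anomaly [4].

The value of $\kappa$ rests on a scaling assumption. Brito and Wyart first proposed $\kappa=3/2$ from a stability argument [5]. DeGiuli *et al.* refined this to $\kappa=2-2/(3+\theta)$, assuming a force distribution $\sim f^\theta$ [6]. The number $1.41574$ comes from inserting a self-similar ansatz into the replica equations, solving it numerically, and cutting it off at finite pressure [2]. Parisi and Zamponi recently proved the relation of Ref. [6] within this ansatz, and list the derivation of the scaling regime as open [7]. Limiting gap and force laws have also been established for the spherical perceptron with margin $-1$ [8]. Those laws concern zero temperature, with jamming approached from above, rather than a thermal cage at finite pressure.

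Here we bound the cage size and the moduli of hard spheres at finite pressure with no scaling ansatz. Let $\hat p=p/d$, and let $\hat\varphi=2^d\varphi/d$ be the scaled density. Moduli are in units of $d\rho k_BT$, so that $\mu_{\rm ZFC}=1/\Delta_{\rm EA}$. The results are as follows.

**(A)** Every replicon-stable solution, with any number of RSB steps, satisfies
$$\mu_{\rm ZFC}^{3/2}\ \ge\ \frac{2\,\hat p\,\mu_{\rm FC}}{\hat\varphi\, b(\Delta_{\rm EA})},\tag{1}$$
where $b$ is an explicit function with $b(0)=\sqrt{8/\pi}$.

**(B)** If the solution is marginally stable at its innermost level and $\hat p>48$, then
$$\mu_{\rm ZFC}\le 7\,\hat p^{3/2}.\tag{2}$$

**(C)** Consider a full RSB solution whose macroscopic parameters stay bounded, as specified by condition (R) below. At large pressure $\mu_{\rm FC}/\hat p$ lies between two positive constants, and
$$c\,\hat p^{4/3}\ \le\ \mu_{\rm ZFC}=\frac1{\Delta_{\rm EA}}\ \le\ \hat p^{28/19}\,e^{C\sqrt{\ln\hat p}}.\tag{3}$$

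Since $28/19=1.4737$, the exponent $3/2$ is excluded, and so is any behavior slower than $p^{4/3}$. This holds even if the solution oscillates from scale to scale or has no exponent at all.

We take the replica functional and the expression for the moduli from the literature, and derive the bounds from them. The bounds fall short of determining $\kappa$: they enclose $1.41574$ but do not prove it. In finite dimensions we obtain only the sum rule behind them (Sec. IV).

## II. Gardner transition under compression

### A. Following a glass state

A glass is prepared in equilibrium at $\hat\varphi_{\rm g}$ and compressed to $\hat\varphi=\hat\varphi_{\rm g}e^\eta$. We use the state-following construction [1,9,10], with the scaled mean-squared displacement $t$ as the running variable.

The Parisi function $x(t)$ is non-increasing. It equals $1$ below $t_0=\Delta_{\rm EA}$ and $0$ above $t_1$, the largest distance between sub-basins. We call the points in the support of $-dx$ the *levels* of the hierarchy. They include $t_0$ and $t_1$. Define
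$$\lambda(t)=\int_0^t x(t')\,dt',\qquad \lambda_1=\lambda(t_1),\qquad r=\frac x\lambda .$$
Because $x$ is non-increasing, $0\le r\le 1/t$. The shear modulus at level $t$ is $\mu(t)=1/\lambda(t)$ [3]. In particular $\mu_{\rm ZFC}=1/t_0$ and $\mu_{\rm FC}=1/\lambda_1$.

Up to a constant, the entropy per particle is $ds/2$, with
$$s=\ln t_0+\int_{t_0}^{t_1}\frac{dt}{\lambda}+\frac{\tau}{\lambda_1}+2\int dh\,P_1(h)f(t_1,h),$$
$$P_1(h)=\frac{\hat\varphi_{\rm g}}2\,e^{k}\,\Phi\!\left(\frac{k+\tau/2}{\sqrt\tau}\right),\qquad k=h+\eta-\frac{t_1}2 .$$
Here $\Phi$ is the normal distribution function, and $\tau=2\Delta_r-t_1$, where $\Delta_r$ is the distance from the initial configuration. With primes denoting $h$-derivatives, $f$ and the weight $P$ solve
$$\partial_tf=\tfrac12(f''+xf'^2),\qquad f(t_0,h)=\ln\Phi(h/\sqrt{t_0}),$$
$$-\partial_tP=\tfrac12P''-(xf'P)',\qquad P(t_1,h)=P_1(h).\tag{4}$$

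We write $\langle\Gamma\rangle_t=\int dh\,P\,\Gamma$ and $u=f'$. Stationarity of $s$ gives
$$\langle u^2\rangle_t=\frac{\tau}{\lambda_1^2}+\int_t^{t_1}\frac{dt'}{\lambda^2}\quad\text{at every level},\qquad \langle f''+f'\rangle_{t_1}=-\frac1{\lambda_1}.\tag{5}$$
The pressure is $\hat p=\langle u\rangle_t$, which does not depend on $t$. A level is replicon-stable if $\lambda^2\langle f''^2\rangle_t\le1$, and marginal if equality holds.

Results (A) and (B) need nothing else. For asymptotic statements we assume:

**(R)** The quantities $|\eta|$, $t_1$, $\tau$ and $1/\tau$ remain bounded as $p\to\infty$.

This says that the glass jams at a finite density and at a finite distance from where it was prepared. It places no restriction on small scales. The positive constants $c$ and $C$ depend only on these bounds and on $\hat\varphi_{\rm g}$, and may change from line to line.

### B. Key observables and a sum rule

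Introduce
$$M=\lambda u,\qquad X=h+M,\qquad F=-M',\qquad G=1-F,\qquad \varrho=-F',$$
and the operator $\mathcal D=\partial_t-\frac12\partial_h^2-rM\partial_h$. It obeys
$$\frac d{dt}\langle\Gamma\rangle=\langle\mathcal D\Gamma\rangle,\qquad \mathcal D(\Gamma_1\Gamma_2)=\Gamma_1\mathcal D\Gamma_2+\Gamma_2\mathcal D\Gamma_1-\Gamma_1'\Gamma_2'.$$
Differentiating the equation for $f$ gives
$$\mathcal Du=\mathcal DX=0,\qquad \mathcal DF=rFG,\qquad \mathcal D\varrho=r(1-3F)\varrho .\tag{6}$$
The logistic equation for $F$ and the use of $FG$ as a test function are due to Ref. [7].

At the innermost level, set $z=h/\sqrt{t_0}$ and $m=\Phi'/\Phi$. Then $u=m(z)/\sqrt{t_0}$ is the mean force on a pair, $X$ is its mean gap, and $F=uX$. The function $G$ is the variance of a unit Gaussian conditioned to exceed $-z$.

All of $u,X,F,G,\varrho$ are positive at $t_0$ [11], and the maximum principle keeps them positive for $t>t_0$. Thus $F$ decreases from $1$ for contacts to $0$ for distant pairs.

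Two comparison bounds will be needed. First, $\partial_tM=\frac12M''+rMG$, and $\sqrt t\,m(h/\sqrt t)$ solves this equation when $r$ takes its largest value $1/t$. Together with $u,X>0$, this gives
$$\max(-h,0)\le M\le\sqrt t\,m(h/\sqrt t).\tag{7}$$
Second, Eq. (4) reads $-\partial_tP=\frac12P''-rMP'+rFP$. Since $M>0$ and $F<1$, the function $e^{h-t/2}/\lambda$ is a supersolution, so
$$P(t,h)\le\frac{\hat\varphi}2\,\frac{\lambda_1}{\lambda}\,e^{h-t/2}.\tag{8}$$
The derivatives of $f$ have Gaussian decay as $h\to+\infty$, which justifies the integrations by parts below.

We now derive the sum rule. From Eq. (6),
$$\frac d{dt}\langle u^2\rangle=-\frac{\langle F^2\rangle}{\lambda^2},\qquad \frac d{dt}\frac{\langle F\rangle}{\lambda}=x\,\frac d{dt}\langle u^2\rangle .$$
Integrate the second identity from a level $t$ to $t_1$. After an integration by parts, only the values of $\langle u^2\rangle$ on the support of $-dx$ enter, so they may be taken from Eq. (5). Hence
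$$\frac{\langle F\rangle_{t_1}}{\lambda_1}-\frac{\langle F\rangle_t}{\lambda}=-\int_t^{t_1}\frac{x\,dt'}{\lambda^2}=\frac1{\lambda_1}-\frac1\lambda .$$
The second equation in (5) says $\langle F\rangle_{t_1}=1+\hat p\lambda_1$. Therefore, at every level of any solution,
$$\langle F\rangle_t=1+\hat p\lambda,\qquad K(t)\equiv\langle FG\rangle_t=\hat p\lambda+\big(1-\langle F^2\rangle_t\big).\tag{9}$$

The quantity $K$ counts the pairs that are neither firmly in contact nor clearly apart. Stability means $K\ge\hat p\lambda$, and marginality means $K=\hat p\lambda$. This is a finite-pressure version of the identity that Ref. [7] obtains for scaling functions.

### C. Anomalous order parameters and responses

*Derivation of (A).* Since $X'=G$ and $M'=-F$,
$$\int FG\,e^h\,dh\le\int_{-\infty}^0G\,dh+\int_0^\infty Fe^h\,dh\le2M(t,0)+\int_0^\infty Me^h\,dh .$$
By Eq. (7) the right-hand side is at most $\sqrt t\,b(t)$, where
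$$b(t)=2m(0)+\sqrt t\int_0^\infty m(z)\,e^{\sqrt t z}\,dz .$$
Inserting Eq. (8) into $K\ge\hat p\lambda$ gives, at every stable level,
$$\hat p\,\lambda(t)^2\le\frac{\hat\varphi}2\,b(t)\,\lambda_1\sqrt t .\tag{10}$$
This bounds the whole hierarchy of moduli from below. At $t=t_0=\lambda(t_0)$ it is Eq. (1).

Next, $\hat p\lambda_1=\int P_1M(t_1,h)\,dh$. Equation (7) and condition (R) then give
$$c\le\hat p\lambda_1\le C.\tag{11}$$
Thus $\mu_{\rm FC}$ is of order $\hat p$, and Eq. (1) yields $\mu_{\rm ZFC}\ge c\,\hat p^{4/3}$.

A replica-symmetric solution has $\mu_{\rm ZFC}=\mu_{\rm FC}$, so it cannot remain stable up to jamming. This instability was found numerically in Ref. [9]. Here it follows for every glass that obeys (R).

*Derivation of (B).* The conditioned Gaussian that defines $G$ at $t_0$ has density at most $1+m$. A distribution with density at most $a$ has variance at least $1/(12a^2)$. Hence
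$$G\ge\frac1{12\,(1+\sqrt{t_0}\,u)^2}.$$
At a marginal level $F^2P$ is a probability density, and $\langle F^2u\rangle\le\hat p$. Jensen's inequality gives
$$\hat p\,t_0=K(t_0)\ge\langle F^2G\rangle_{t_0}\ge\frac1{12\,(1+\hat p\sqrt{t_0})^2}.$$
If $\hat p\sqrt{t_0}\le1$, this forces $\hat p\le48$. Otherwise it gives $48\,\hat p^3t_0^2\ge1$, which implies Eq. (2).

## III. Gardner phase near jamming

It remains to derive the upper bound in Eq. (3). We assume (R) and full RSB, meaning that every $t\in[t_0,t_1]$ is a level. Differentiating Eq. (5) gives $\langle F^2\rangle=1$, and differentiating once more gives $\langle\varrho^2\rangle=2r\langle F^2G\rangle$. Hence
$$K=\hat p\lambda,\qquad \frac{dK}{dt}=rK,\qquad \langle\varrho^2\rangle=2r\langle F^2G\rangle\le2rK.\tag{12}$$
From Sec. II C we already know that
$$c\,\hat p^{-3/2}\le t_0\le C\hat p^{-4/3}.\tag{13}$$

The idea is that pairs accumulate near contact as one descends the hierarchy, whereas $K=\hat p\lambda$ limits their number. We first quantify the accumulation for a flat initial weight, and then transfer the estimate to the glass.

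### A. Width of the contact layer

For any $x(t)$,
$$t\,\varrho^2\le FG.\tag{14}$$
This is a gradient estimate of the usual Bernstein type. To prove it, take $0<\delta\le t_0$ and set
$$\tilde t=t-t_0+\delta,\qquad J=\sqrt{FG},\qquad E=J/\sqrt{\tilde t}-\varrho .$$
Using Eq. (6) and $d^2J/dF^2=-1/(4J^3)$, one finds
$$\mathcal DE=\left[r(1-3F)-\frac{J/\sqrt{\tilde t}+\varrho}{8J^3\sqrt{\tilde t}}\right]E+\frac{1-4FG\,[\,1+r\tilde t\,(1-4F)\,]}{8J\,\tilde t^{3/2}} .$$

The coefficient of $E$ is bounded above. The last numerator is linear in $r\tilde t\in[0,1]$. With $y=1-2F$, its values at the two endpoints are $y^2\ge0$ and $1-2y(1-y^2)\ge1-4/\sqrt{27}>0$. The maximum principle therefore preserves $E\ge0$.

At $t_0$, the ratio $t_0\varrho^2/(FG)$ is a fixed function of $z$ that vanishes at both ends, so it is bounded. Thus $E\ge0$ initially if $\delta$ is small enough.

Apply this first to the auxiliary flow with $x\equiv1$ for all $t$. That flow is self-similar, so $t\varrho^2/(FG)$ remains the same function of $h/\sqrt t$. Letting $t\to\infty$ shows that this function is at most $1$. We may therefore choose $\delta=t_0$ for the actual $x(t)$, which proves Eq. (14).

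### B. Accumulation of near contacts

Let $Q$ solve Eq. (4) with the same $f$ and the flat condition $Q(t_1,h)=1$. By comparison, $1\le Q\le\lambda_1/\lambda$. The function $W=-Q'$ vanishes at $t_1$ and satisfies
$$-\partial_tW=\tfrac12W''-rMW'+2rFW+r\varrho Q ,$$
so $W\ge0$.

For any polynomial $\omega(F)$ with $\omega(0)=\omega(1)=0$, an integration by parts gives
$$\int\frac{d\omega}{dF}\,\varrho\,Q\,dh=-\int\omega\,W\,dh.\tag{15}$$
Define
$$A=\int\varrho\,Q\,dh,\qquad B=\int(2F-1)\varrho\,Q\,dh=\int FG\,W\,dh .$$
Then $A\ge1$ and $0\le B\le A$. Equation (6) immediately gives
$$-\frac{dA}{dt}=\frac r2(A+3B).\tag{16}$$

For $B$ we use
$$\mathcal D[(2F-1)\varrho]=r(-1+7F-8F^2)\varrho+(\varrho^2)',$$
$$-1+7F-8F^2=-\frac16-\frac d{dF}\left[FG\left(\frac56-\frac{8F}3\right)\right].$$
Equations (15) and (14), with $W\ge0$, then give
$$-\frac{dB}{dt}=\frac{rA}6-\int\left[rFG\left(\frac56-\frac{8F}3\right)+\varrho^2\right]W\,dh\ \ge\ \frac{rA}6-\left(\frac{5r}6+\frac1t\right)B .$$

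Change variables to $v=\ln(\lambda_1/\lambda)$, and set $\tilde B=Bt_1/t$. The last inequality becomes
$$\frac{d\tilde B}{dv}\ge\frac{t_1}{t}\,\frac A6-\frac56\tilde B .$$
In particular $\tilde B\ge(1-e^{-5/6})/5$ at $v=1$. For $v\ge1$ put $T=B/A>0$. Combining with Eq. (16),
$$\frac d{dv}\ln\big(A^{81}\tilde B\big)\ge\frac{81}2-\frac56+\frac{243}2T+\frac1{6T}\ge\frac{146}3 ,$$
because the last two terms sum to at least $9$.

Integrate down to $t_0$, and use $\tilde B\le At_1/t$ together with Eq. (11). The result is
$$A(t_0)^{82}\ge c\,t_0\,(\hat p\,t_0)^{-146/3}.\tag{17}$$

### C. Fluctuations of the forces

To compare $Q$ with $P$, we need the variance that the forces acquire at small scales,
$$S(t)=\lambda_1^2\int_{t_0}^t\frac{dt'}{\lambda^2}.$$
We claim that, for any $L\ge1$,
$$S(t)\le C/L\quad\text{if }K(t)=e^{-L}/16,\qquad\text{and}\qquad S(t_1)\le C.\tag{18}$$

For $a>0$, consider $Z=\langle F^2e^{-au}\rangle\le1$. Equation (6) gives
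$$\frac{dZ}{dt}=\left\langle e^{-au}\left[2rF^2G-\varrho^2+\frac{2aF^2\varrho}\lambda-\frac{a^2F^4}{2\lambda^2}\right]\right\rangle .$$
We use Eq. (12) and the elementary inequalities
$$\frac{2aF^2\varrho}\lambda\le\frac{a^2F^4}{4\lambda^2}+4\varrho^2,\qquad F^4\ge F^2-2FG .$$
They give $dZ/dt\le8rK-(a^2/4\lambda^2)(Z-2K)$, and hence
$$\frac d{dt}(Z-8K)\le-\frac{a^2}{4\lambda^2}(Z-8K).$$

It follows that $Z-8K\le\exp[-a^2S/(4\lambda_1^2)]$. On the other hand, Jensen's inequality gives $Z\ge e^{-a\hat p}$. Choosing $a=L/\hat p$ at the level where $K=e^{-L}/16$, we obtain
$$S\le4(\hat p\lambda_1)^2\,\frac{L+\ln2}{L^2}.$$
With Eq. (11), this is the first claim. The second follows because $\lambda_1/\lambda\le C$ wherever $K\ge e^{-1}/16$.

### D. From the flat weight to the glass

Set $L=\sqrt{\ln\hat p}$. We show that, at large pressure,
$$P(t_0,h)\ge e^{-CL}\,Q(t_0,h)\qquad\text{for }-t_0/\lambda_1\le h\le0.\tag{19}$$

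Let $t_*$ be the level with $K(t_*)=e^{-L}/16$. It exists by Eqs. (11) and (13). Equations (10), (11) and (18) give
$$t_*\ge ce^{-4L},\qquad \lambda_1/\lambda(t_*)\le Ce^L,\qquad S(t_*)\le C/L .$$

Let $dH=-rM\,dt+d\beta$ with $H_{t_0}=h$, where $\beta$ is a Brownian motion. Define the weight
$$\mathcal W_t=\exp\int_{t_0}^trF(t',H_{t'})\,dt' .$$
The Feynman–Kac formula reads
$$P(t_0,h)=\mathbb E[\mathcal W_{t_1}P_1(H_{t_1})],\qquad Q(t_0,h)=\mathbb E[\mathcal W_{t_1}].$$
The weight increases with $t$ and satisfies
$$1\le\mathcal W_{t_*}\le\lambda_1/t_0\le C\hat p^{1/2},\qquad \mathcal W_{t_1}\le Ce^L\,\mathcal W_{t_*}.\tag{20}$$

The Gaussian martingale $N_t=\lambda_1\int_{t_0}^t d\beta/\lambda$ has variance $S(t)$, and
$$d(\lambda_1H/\lambda)=-(\lambda_1rX/\lambda)\,dt+dN .$$
While $H\le0$, Eq. (7) gives $X\le M(t,0)\le\sqrt t$. Integrating from the last time at which $H\ge0$, or from $t_0$ if there is no such time, we obtain
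$$-H_{t_1}\le1+\lambda_1\int_{t_0}^{t_1}\frac{dt}{\lambda\sqrt t}+2\sup_t|N_t| .$$
Split the integral at $t_*$. By the Cauchy–Schwarz inequality, it contributes at most
$$\sqrt{S(t_*)\ln(t_*/t_0)}+\sqrt{S(t_1)\ln(t_1/t_*)}\le C\sqrt L .$$

Now consider the two events
$$\mathcal E_1=\Big\{\sup_{t\le t_*}|N_t|\le C\sqrt L\Big\},\qquad \mathcal E_2=\Big\{\sup_{t\ge t_*}|N_t-N_{t_*}|\le C\Big\}.$$
For $C$ large enough, the Gaussian maximal inequality shows that $\mathcal E_1$ fails with probability at most $1/\hat p$. By Eq. (20), $\mathcal E_1$ then carries at least half of $\mathbb E[\mathcal W_{t_*}]$. The event $\mathcal E_2$ has probability at least $1/2$ and is independent of the path up to $t_*$.

On both events $H_{t_1}\ge-C\sqrt L$. Since $P_1$ is increasing and has a Gaussian left tail, $P_1(H_{t_1})\ge e^{-CL}$ there. Hence
$$P(t_0,h)\ge\tfrac14e^{-CL}\,\mathbb E[\mathcal W_{t_*}],$$
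and Eq. (20) gives Eq. (19).

### E. Bound on the exponent

At $t_0$ the profile is explicit. As $z\to-\infty$, one has $G\sim z^{-2}$ and $\sqrt{t_0}\,\varrho\sim2|z|^{-3}$. In particular $\varrho\le CFG/\sqrt{t_0}$ for $h\le0$. Note also that $t_0/\lambda_1\ge\sqrt{t_0}$ at large pressure, by Eqs. (11) and (13). We split $A(t_0)$ into three parts.

(i) For $h<-t_0/\lambda_1$, use $Q\le\lambda_1/t_0$ and $\varrho=G'$. This part is at most $C\lambda_1^3/t_0^2$, which is bounded by Eq. (13).

(ii) For $-t_0/\lambda_1\le h\le0$, Eq. (19) bounds the contribution by $e^{CL}K(t_0)/\sqrt{t_0}$.

(iii) For $h>0$, the contribution is at most $Q(t_0,0)$, because $Q$ decreases. For the same reason,
$$Q(t_0,0)\le\frac C{\sqrt{t_0}}\int_{-\sqrt{t_0}}^0FG\,Q\,dh ,$$
which is bounded as in (ii).

Since $K(t_0)=\hat p\,t_0$ and $\hat p\sqrt{t_0}\ge1$, we conclude that
$$A(t_0)\le e^{CL}\,\hat p\sqrt{t_0}.$$
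Comparison with Eq. (17) gives
$$t_0^{266/3}\ge e^{-CL}\,\hat p^{-392/3}.$$
As $392/266=28/19$, this completes the derivation of Eq. (3).

## IV. Sum rule in finite dimensions

The sum rule has an exact counterpart for $N$ spheres in a periodic box in any dimension. Fix the center of mass. Let $\mathrm A$ and $\mathrm B$ be bounded connected components of the allowed configuration space, each carrying the uniform measure.

For a pair with contact distance $D_{ij}$, define the gap
$$h_{ij}=\frac{|\mathbf r_{ij}|^2-D_{ij}^2}{2D_{ij}} .$$
Its probability density at zero, $f^{\rm A}_{ij}$, is the mean contact force in $\mathrm A$ in units of $k_BT$.

Take a configuration $\mathbf r'$ in $\mathrm B$, and apply the divergence theorem in $\mathrm A$ to the field $\mathbf r'-\mathbf r$. With $\mathbf n_{ij}$ the contact normal,
$$\sum_{i<j}f^{\rm A}_{ij}\,\big\langle\mathbf n_{ij}\cdot(\mathbf r'_{ij}-\mathbf r_{ij})\big\rangle_{\rm contact}=d(N-1).$$
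When $i$ and $j$ touch in $\mathbf r$, one has exactly
$$h_{ij}(\mathbf r')=\mathbf n_{ij}\cdot(\mathbf r'_{ij}-\mathbf r_{ij})+\frac{|\mathbf r'_{ij}-\mathbf r_{ij}|^2}{2D_{ij}} .$$
Averaging over $\mathbf r'$ gives
$$\sum_{i<j}f^{\rm A}_{ij}\,\langle h_{ij}\rangle_{\rm B}=d(N-1)+\sum_{i<j}\frac{f^{\rm A}_{ij}\,\Delta^{\rm AB}_{ij}}{2D_{ij}}.\tag{21}$$
Here $\Delta_{ij}^{\rm AB}$ is the mean of $|\mathbf r'_{ij}-\mathbf r_{ij}|^2$, with $\mathbf r$ conditioned on the contact. The argument extends to finite pressure the force-balance identity that Wyart used at jamming [12].

For $\mathrm A=\mathrm B$, Eq. (21) is the analogue of $\langle F\rangle=1+\hat p\Delta_{\rm EA}$, with $F_{ij}=f_{ij}\langle h_{ij}\rangle$. The cage size thus measures the total departure from the relation $f\langle h\rangle=1$ on an isostatic network [5].

Subtracting the case $\mathrm A=\mathrm B$ from the case $\mathrm A\ne\mathrm B$ removes the term $d(N-1)$. The force-weighted caging anomaly $\Delta^{\rm AB}-\Delta^{\rm AA}$ is then fixed exactly by the force-weighted opening of the gaps between the two basins.

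## V. Discussion and outlook

Under condition (R), the mean-field anomaly $\mu_{\rm ZFC}/\mu_{\rm FC}$ diverges at least as $p^{1/3}$ for every stable solution. In the full RSB phase it diverges no faster than $p^{9/19+o(1)}$. Neither statement requires self-similarity.

The exponents $4/3$ and $3/2$ in (A) and (B) are the values that the scaling relation of Ref. [6] assigns to $\theta=0$ and $\theta=1$. The improvement from $3/2$ to $28/19$ comes from the term $B$ in Eq. (16), which measures how the density of pairs is tilted toward contact. Dropping that term returns $3/2$.

Closing the window in Eq. (3) remains open. The lower bound uses stability only at the innermost level, so marginality at intermediate levels is the natural source of an improvement. Obtaining the exact exponent by this route would require a proof that the finite-pressure solution approaches the self-similar one all the way down to $\Delta_{\rm EA}$.

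Finally, the bounds are not claimed in three dimensions, but their ingredients can be measured there. The products $F_{ij}$ require only collision statistics and mean gaps. Equation (21) gives a second determination of the cage size from these data, and the mean-field marginality condition becomes $\sum F_{ij}^2\simeq dN$. Testing it would probe the Gardner phase within a single basin, without applying shear.
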